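# A short proof of the sphere-packing bounds for coding over sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenz, Siegel, Wachter-Zeh and Yaakobi showed that a code whose codewords are unordered sets of $M$ words, each word subject to $\epsilon$ errors, needs asymptotically $M$ times the sphere-packing redundancy of a single word. We give a half-page, self-contained proof by counting the codewords that can be corrupted into one random set of words. The proof treats substitutions and insertions together, holds for all parameters, and gives an error term $o(M)$. We also give short self-contained proofs of their bounds for few corrupted words.

## 1. Introduction

Logarithms are binary. Put $N=2^L$ and $v(n,k)=\sum_{i=0}^k\binom ni$.

A *code* is a nonempty family $\mathcal C$ of $M$-element subsets of $\{0,1\}^L$. Its *redundancy* is
$$r(\mathcal C)=\log\binom NM-\log|\mathcal C|.$$

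The $(s,t,\epsilon)_{\mathcal H}$ channel loses at most $s$ words of a codeword and makes at most $\epsilon$ substitutions in each of at most $t$ others. Its *output* is the resulting set, so words that become equal merge. The $(s,t,\epsilon)_{\mathcal L}$ channel makes insertions and deletions instead of substitutions. A code for a channel is one in which distinct codewords have no common output. Throughout, $\epsilon\ge1$ and $1\le M\le N$.

### Known results

The paper [1] does not designate a main theorem. We take it to be its hardest converse, stated there once for each channel. Section 4 treats its other two bounds for point errors.

**Theorem A** ([1, Theorems 3 and 4]). *Fix $\epsilon$, $0<\beta<1$ and $0\le c<1$. Let $M=2^{\beta L}$ and $L\to\infty$. Then*
$$r(\mathcal C)\gtrsim cM\log\big(v(L,\epsilon)-1\big)\qquad\text{for }(0,M,\epsilon)_{\mathcal H}\text{ codes},$$
$$r(\mathcal C)\gtrsim cM\big(\log v(L+\epsilon,\epsilon)-\epsilon\big)\qquad\text{for }(0,M,\epsilon)_{\mathcal L}\text{ codes}.$$

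The obstacle to ordinary sphere packing is that a set of closely spaced words can have few outputs. The argument of [1] deals with this in three steps.

1. Bound the number of outputs of a set from below, in terms of the largest $\epsilon$-error-correcting code it contains.
2. Count the exceptional sets, which contain no large such code.
3. Show that the sphere-packing term for the other sets dominates this count.

Steps 2 and 3 are only asserted in [1]. The journal version [2] develops this method in full, separately for substitutions and deletions. For substitutions it obtains, up to lower-order terms, $M\epsilon\log L$ when every word may be corrupted, and $sL+t\log M+t\epsilon\log L$ for fixed $s,t$. The later converses in [3, 4, 5] concern other error regimes. I know of no other proof of Theorem A.

### What is new

We use the following notation for both channels.

| Channel | $n$ | $A(x)\subseteq\{0,1\}^n$ |
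|---|---|---|
| $\mathcal H$ | $L$ | the words within Hamming distance $\epsilon$ of $x$ |
| $\mathcal L$ | $L+\epsilon$ | the words obtained from $x$ by exactly $\epsilon$ insertions |

Put
$$d=v(n,\epsilon),\qquad \rho=d/2^{n-L}.$$
Theorem A then says that $r(\mathcal C)\ge(1-o(1))M\log\rho$.

**Theorem B.** *For all $L,M,\epsilon$, every $(0,M,\epsilon)$ code for either channel satisfies*
$$|\mathcal C|\le e^M\Big(1+\frac{N}{\rho M}\Big)^M. \tag{1}$$

The main contribution is this inequality and its proof, which needs none of the three steps above. It never counts the outputs of a codeword and has no exceptional sets, because overlaps between the sets $A(x)$ only help.

Section 2 is the entire proof of Theorems B and A. Section 3 records sharper consequences. Section 4 proves slightly stronger forms of [1, Theorems 1 and 2] and recovers the bound of [2] for fixed $s,t$.

Using a random set to meet many neighbourhoods is familiar from the probabilistic construction of dominating sets [6]. The correlation step below is a special case of Harris's inequality [7], and the size of an insertion sphere is classical [8]. Both facts are proved here.

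## 2. The proof

First, $|A(x)|=d$. This is clear for substitutions. For insertions, scan $y\in\{0,1\}^n$ from left to right. Compare each symbol with the first unmatched symbol of $x0^\epsilon$, and record "match" or "mismatch". This is a bijection between words and records, and $y$ contains $x$ as a subsequence exactly when its record has at most $\epsilon$ mismatches.

**Proof of Theorem B.** Form $K\subseteq\{0,1\}^n$ by including each word independently with probability $p=M/2^n$. Call a codeword $S$ *caught* if $K$ meets $A(x)$ for every $x\in S$.

*Few codewords are caught.* A caught codeword has an output that is a subset of $K$. Distinct codewords have no common output, so at most $2^{|K|}$ are caught. The expected number caught is therefore at most
$$\mathbb E\,2^{|K|}=(1+p)^{2^n}\le e^M.$$

*Each codeword is caught with probability at least $q^M$, where $q=pd/(1+pd)$.* The set $K$ misses a given $A(x)$ with probability
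$$(1-p)^d\le e^{-pd}\le\frac1{1+pd}=1-q.$$
Write $S=\{x_1,\dots,x_M\}$ and $A_j=A(x_j)$. Let $E_j$ be the event that $K$ meets each of $A_1,\dots,A_j$, so that $\Pr(E_0)=1$. Since $K\cap A_j$ and $K\setminus A_j$ are independent,
$$
\begin{aligned}
\Pr(E_{j-1}\setminus E_j)
&=\Pr(K\text{ misses }A_j)\,\Pr(K\setminus A_j\text{ meets each of }A_1,\dots,A_{j-1})\\
&\le(1-q)\Pr(E_{j-1}).
\end{aligned}
$$
Thus $\Pr(E_j)\ge q\Pr(E_{j-1})$, and $\Pr(E_M)\ge q^M$.

The two estimates give $|\mathcal C|q^M\le e^M$. Since $pd=\rho M/N$, this is (1). ∎

**Proof of Theorem A.** By (1) and $\binom NM\ge(N/M)^M$,
$$r(\mathcal C)\ge M\log\frac{\rho}{e(1+\rho M/N)}. \tag{2}$$
Here $\rho=\Theta(L^\epsilon)$ and $M/N=2^{-(1-\beta)L}$. Hence $r(\mathcal C)\ge M\log\rho-O(M)=(1-o(1))M\log\rho$. ∎

## 3. Sharper consequences

Asymptotic statements in this section assume $M=2^{\beta L}$, and $\epsilon$ is fixed except in §3.2.

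### 3.1 The error term

For $M<N$, use $\binom NM\ge(N-M)^M/M!$ and $M!\le e\sqrt M\,(M/e)^M$. The factor $e^M$ in (1) then cancels:
$$r(\mathcal C)\ge M\log\rho-M\log\frac{1+\rho M/N}{1-M/N}-\log(e\sqrt M). \tag{3}$$
In particular,
$$r(\mathcal C)\ge M\log\rho-o(M).$$

This can be almost exact. Take $\epsilon=1$ and $L=2^m-1$ in the substitution channel, so that $\rho=L+1$. The $M$-subsets of the Hamming code form a code [1, Construction 6] of redundancy
$$\sum_{i=0}^{M-1}\log\frac{N-i}{N/\rho-i}\le M\log\rho-M\log(1-\rho M/N).$$
For $\beta<1/2$, inequality (3) shows that this code is optimal to within $\frac12\log M+O(1)$ bits in total.

### 3.2 Growing $\epsilon$

Inequality (2) gives
$$r(\mathcal C)\ge M\big(\min\{\log\rho,\log(N/M)\}-\log(2e)\big).$$
Moreover, $\rho\ge(L+2)/2$ for every $\epsilon\ge1$. For insertions, this follows by appending $\epsilon-1$ arbitrary bits to each of the $L+2$ supersequences of length $L+1$.

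So Theorem A holds for every $\epsilon=\epsilon(L)$ with $\log\rho\le(1-\beta+o(1))L$. This is its entire range of validity, because every code has $r(\mathcal C)\le M\log(eN/M)$.

### 3.3 Losses

The proof only needs a caught codeword to have some output inside $K$. Hence (1)–(3) hold for all $(s,t,\epsilon)$ codes with $s+t\ge M$: send $\min\{t,M\}$ words into $K$ and lose the rest.

### 3.4 Unequal balls and deletions

Let the channel be able to turn $x$ into any element of $A(x)$, now an arbitrary subset of a finite set $Y$. Suppose that weights $w(y)\ge0$ have total $W$ and satisfy $\sum_{y\in A(x)}w(y)\ge1$ for every $x$.

Include $y$ in $K$ with probability $1-e^{-Mw(y)/W}$, independently. Then $\mathbb E\,2^{|K|}\le\prod_y(1+Mw(y)/W)\le e^M$, and $K$ misses $A(x)$ with probability at most $e^{-M/W}$. The same proof gives
$$|\mathcal C|\le e^M(1+W/M)^M.$$
Thus (1)–(3) hold for any positive $\rho\le N/W$.

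For one deletion and $L\ge2$, use the weights of Kulkarni and Kiyavash [9]: $w(y)=1/\mathrm{runs}(y)$ on $\{0,1\}^{L-1}$. They are admissible because a word with $j$ runs has $j$ subsequences of length $L-1$, each with at most $j$ runs. Their total is
$$W=\sum_{j=1}^{L-1}\frac2j\binom{L-2}{j-1}=\frac{2^L-2}{L-1}.$$
So $r(\mathcal C)\ge M\log(L-1)-o(M)$.

Construction 5 of [1], which takes $M$-subsets of a Varshamov–Tenengolts code, is a $(0,M,1)_{\mathcal L}$ code of redundancy at most $M\log(L+1)+o(M)$. The optimal redundancy for this channel is therefore
$$M\log L+o(M).$$
This closes the gap of one bit per word in Table I of [1].

For $\epsilon$ deletions, cut each word into $\epsilon$ nearly equal blocks, delete one symbol from each block, and multiply the weights. We may then take $\rho=(\lfloor L/\epsilon\rfloor-1)^\epsilon$. This gives $r(\mathcal C)\ge M\epsilon\log(L/\epsilon)-o(M)$, even for codes that correct only deletions.

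## 4. Few corrupted words

Return to the notation of Section 1, and put
$$g=v(n-1,\epsilon-1),\qquad D_k=d-(k-1)g.$$
Theorems 1 and 2 of [1] rely on Levenshtein's formulas for the largest intersection of two balls [10]. The following observation replaces both formulas.

**Lemma C.** *For either channel and any set $F$ of $k$ words of length $L$, there are pairwise disjoint sets $P_x\subseteq A(x)$, $x\in F$, with $|P_x|\ge D_k$. For substitutions, $x\in P_x$.*

*Proof.* For distinct $x,x'\in F$, let $u$ be their longest common prefix. Define the *test symbol* of $y\in A(x)\cup A(x')$ as follows. For substitutions, it is $y_{|u|+1}$. For insertions, it is the symbol following the shortest prefix of $y$ that contains $u$ as a subsequence.

Let $P_x$ consist of those $y\in A(x)$ whose test symbol equals $x_{|u|+1}$ for every $x'\in F\setminus\{x\}$. These sets are disjoint, since $x_{|u|+1}\ne x'_{|u|+1}$. For substitutions, $x$ passes all its own tests.

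Each of the $k-1$ tests rejects at most $g$ words of $A(x)$. For substitutions, a rejected word has one error in a prescribed position and at most $\epsilon-1$ elsewhere. For insertions, the greedy embedding of $x$ skips the test symbol of a rejected word. Deleting that symbol leaves one of the $g$ supersequences of $x$ of length $n-1$. This deletion is reversible, because the shortest prefix containing $u$ is unchanged and the deleted bit is known. ∎

**Theorem D.** *Let $1\le t\le M$.*

*(i) If $D_t>0$, every $(0,t,\epsilon)_{\mathcal H}$ code satisfies*
$$|\mathcal C|\,D_t^{\,t}\le\sum_{i=M-t}^M\binom Ni.$$

*(ii) If $D_t>0$, every $(0,t,\epsilon)_{\mathcal L}$ code satisfies*
$$|\mathcal C|\binom Mt D_t^{\,t}\le\binom N{M-t}\binom{2^{L+\epsilon}}t.$$

*(iii) If $k=s+t\le M$ and $D_k>1$, every $(s,t,\epsilon)_{\mathcal H}$ code satisfies*
$$|\mathcal C|\binom Mk\le\frac{\binom N{M-s}}{\binom kt(D_k-1)^t}+\sum_{i<M-s}\binom Ni.$$

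*Proof.* (i) Fix a $t$-subset $F$ of a codeword $S$, and choose $y_x\in P_x$ for each $x\in F$. If $y_x\notin S$, corrupt $x$ into $y_x$. If $y_x\in S$, corrupt $y_x$ into $x$; this reverse move comes from the proof of [1, Lemma 9]. At most $t$ words are corrupted.

Inside $P_x$, the output has gained $y_x$ if $y_x\notin S$, has only lost $y_x$ if $y_x\in S\setminus\{x\}$, and is unchanged if $y_x=x$. So the output determines every $y_x$. Each codeword therefore has at least $D_t^{\,t}$ outputs, of sizes between $M-t$ and $M$.

(ii) Choose any $t$-subset $F$ of a codeword and corrupt each $x\in F$ into a word of $P_x$. The output has $M-t$ words of length $L$, which determine $F$. It has $t$ words of length $L+\epsilon$, which then determine the remaining choices. So each codeword has at least $\binom MtD_t^{\,t}$ outputs of this shape.

(iii) Count pairs $(S,F)$ with $S\in\mathcal C$, $F\subseteq S$ and $|F|=k$. Given a pair, lose $s$ words of $F$ and corrupt each remaining $x\in F$ into a word of $P_x\setminus\{x\}$. These new words lie outside $F$. The output $T$ therefore determines $S$ and then $F=S\setminus T$.

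If no $P_x$ meets $S\setminus F$, the pair has at least $\binom kt(D_k-1)^t$ such outputs, all of size $M-s$. Otherwise we can force a merge, so the pair has such an output of size less than $M-s$. The two terms on the right bound the numbers of pairs of these two kinds. ∎

**Comparison with [1].** Theorem 1 of [1] is (i) with the smaller base $D_t-1$ in place of $D_t$. Its printed proof takes $g$ to be the largest intersection of two Hamming balls, although for $\epsilon=1$ we have $g=1$ and two balls can share two words. Part (i) shows that the stated bound is nevertheless correct.

Theorem 2 of [1] is (ii) with base $d-2(t-1)g$, since Pascal's rule shows that its constant $\sum_{i<\epsilon}\binom ni(1-(-1)^{\epsilon-i})$ equals $2g$. Part (ii) thus halves the correction term. Both theorems of [1] are understood to require a positive base.

**Comparison with [2].** Fix $s,t,\epsilon$ and let $M=2^{\beta L}$. The last sum in (iii) is $O(M/N)\binom N{M-s}$, which is negligible because $D_k\sim L^\epsilon/\epsilon!$. Also,
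$$\binom NM\Big/\binom N{M-s}\sim(N/M)^s,\qquad \binom Mk\binom kt\sim\frac{M^{s+t}}{s!\,t!}.$$
Hence
$$r(\mathcal C)\ge sL+t\log M+t\epsilon\log L-\log\big(s!\,t!\,(\epsilon!)^t\big)-o(1).$$
This recovers the bound of [2, Theorem 7] without counting sets of closely spaced words.

The remaining converse in [1], Theorem 5, concerns arbitrary corruption of whole words. It already has a one-sentence proof and was improved in [5]; I claim no simplification of it.
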